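\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\dind}{\delta_\chi^{\mathrm{ind}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sW}{\mathsf W}

\title{Chromatic thresholds for induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen, B\"ottcher, Griffiths, Kohayakawa and Morris proved that when an $r$-chromatic subgraph is forbidden, the minimum degree threshold for bounded chromatic number takes one of three values. We study the same problem for forbidden \emph{induced} subgraphs, where the chromatic number is to be bounded in terms of the clique number.

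For a single graph $H$, the threshold is $1$ unless $H$ is the join of a forest and a complete multipartite graph. We determine it whenever the components of the forest have radius at most two. New values appear: for example, the threshold for gem-free graphs is $2/5$. For larger radius we give a sharp upper bound, conditional on the Gy\'arf\'as--Sumner conjecture. For finite families we prove, unconditionally, that every rational number in $[0,1)$ is a threshold. The extremal graphs are built on shift graphs in place of Kneser graphs.

We also answer a question of Kim, Liu, Shangguan, Wang, Wu and Xue on the fractional chromatic number of almost extremal graphs for the usual chromatic threshold.
\end{abstract}

\section{Introduction}

Graphs of large chromatic number can be locally very simple: Erd\H{o}s \cite{Erdos} showed that they need not contain any short cycle. Erd\H{o}s and Simonovits \cite{ES} asked to what extent a large minimum degree rules this out. The \emph{chromatic threshold} $\delta_\chi(H)$ is the infimum of those $d$ for which the graphs $G$ with $H\not\subseteq G$ and $\delta(G)\ge d|G|$ have bounded chromatic number.

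A construction of Hajnal (see \cite{ES}) and a theorem of Thomassen \cite{Thomassen} give $\delta_\chi(K_3)=1/3$. Larger cliques were settled by Goddard and Lyle \cite{GL} and by Nikiforov \cite{Nikiforov}. After work of {\L}uczak and Thomass\'e \cite{LT}, the problem was solved by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM}, who found that
\begin{equation}\label{eq:tri}
\delta_\chi(H)\in\Big\{\frac{r-3}{r-2},\ \frac{2r-5}{2r-3},\ \frac{r-2}{r-1}\Big\}\qquad\text{whenever }\chi(H)=r\ge3 .
\end{equation}
Kim, Liu, Shangguan, Wang, Wu and Xue \cite{KLSWWX} then proved stability theorems. For cliques, they showed that an almost extremal graph owes its chromatic number to a minuscule part which maps to a Kneser graph of fractional chromatic number $2+o(1)$, as in Hajnal's construction. They also determined the thresholds of cliques among graphs of bounded VC-dimension. This was extended to all $H$ by Gishboliner, Huang and Liu \cite{GHL} and by Hu, Liu, Zhang and Hong \cite{HLZH}, and again only values from \eqref{eq:tri} occur. Richer sets of values are known when one asks for more than bounded chromatic number; see \cite{GHL} and the survey \cite{HL}.

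\subsection{Induced chromatic thresholds}

Excluding a subgraph and bounding the VC-dimension are both special cases of excluding finitely many induced subgraphs. In this generality the natural conclusion is $\chi$-boundedness \cite{SS}. For a finite family $\mathcal F$ of graphs, we define the \emph{induced chromatic threshold}
\begin{align*}
\dind(\mathcal F):=\inf\{d>0:\ &\forall\omega\ \exists C\text{ such that if $G$ has no induced subgraph in $\mathcal F$,}\\
&\text{$\omega(G)\le\omega$ and $\delta(G)\ge d|G|$, then $\chi(G)\le C$}\},
\end{align*}
and write $\dind(H)$ for $\dind(\{H\})$. Taking $\mathcal F$ to be the family of spanning supergraphs of $H$ recovers $\delta_\chi(H)$.

A graph $H$ is \emph{$\chi$-bounding} if the chromatic number of graphs with no induced $H$ is bounded in terms of their clique number. In that case $\dind(H)=0$. Only forests can be $\chi$-bounding, and Gy\'arf\'as \cite{Gy75} and Sumner \cite{Sumner} conjectured that all forests are. Our first theorem concerns all the other graphs. The \emph{radius} of a forest is the largest radius of its components. Let
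\[
\alpha(s,p):=\frac{s-1+p}{s+p}.
\]
For $\rho\ge3$, let $T_\rho$ be the ball of radius $\rho$ in the infinite $3$-regular tree.

\begin{theorem}[One forbidden graph]\label{thm:single}
Let $H$ be a graph that is not a forest. If $H$ is not the join of a forest and a complete multipartite graph, then $\dind(H)=1$. Otherwise, write $H=F\vee K$, where $F$ is a forest, $K$ is complete $s$-partite and $s$ is as small as possible. Let $\rho$ be the radius of $F$.
\begin{itemize}
\item[\rm(i)] If $\rho\le2$, then
\[
\dind(H)=\alpha\Big(s,\frac{\rho}{\rho+1}\Big)=
\begin{cases}
\frac{s-1}{s}&\text{if }\rho=0,\\[2pt]
\frac{2s-1}{2s+1}&\text{if }\rho=1,\\[2pt]
\frac{3s-1}{3s+2}&\text{if }\rho=2.
\end{cases}
\]
\item[\rm(ii)] If $\rho\ge3$ and all trees of radius $\rho$ are $\chi$-bounding, then
$\frac{3s-1}{3s+2}\le\dind(H)\le\alpha\big(s,\frac{\rho}{\rho+1}\big)$.
The upper bound is attained if $F$ contains $T_\rho$.
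\end{itemize}
\end{theorem}

The smallest graph with a new value is the \emph{gem} $P_4\vee K_1$. Gem-free graphs of minimum degree at least $(2/5+\eps)n$ are $\chi$-bounded, and $2/5$ cannot be lowered, even for $K_4$-free graphs.

Theorem~\ref{thm:single} falls short of a full classification, as part (ii) is conditional and is not exact for every forest. Some such condition is unavoidable. If a component of $F$ is not $\chi$-bounding, then $\dind(H)=1$ (Remark~\ref{rem:GS}). Hence the statement that $\dind(F\vee K)<1$ for all $F$ and $K$ is equivalent to the Gy\'arf\'as--Sumner conjecture.

Our second theorem is unconditional. It shows that nothing like \eqref{eq:tri} holds for finitely defined hereditary classes, even for classes of triangle-free graphs.

\begin{theorem}[Finite families]\label{thm:rational}
For every rational $\alpha\in[0,1)$ there is a finite family $\mathcal F$, containing a complete graph, with $\dind(\mathcal F)=\alpha$. If $r\ge3$ and $\alpha\le\frac{2r-5}{2r-3}$, then one can take $K_r\in\mathcal F$.
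\end{theorem}

The extremal graphs for the new values keep the dense multipartite part of Hajnal's construction, but their minuscule part is a shift graph. The threshold records how many neighbors an outside vertex may have on a directed path in this part.

\subsection{The minuscule structure for forbidden subgraphs}

We finally return to forbidden subgraphs. For $H$ with $\delta_\chi(H)=\frac{2r-5}{2r-3}$, Kim et al.\ \cite[Theorem 1.2]{KLSWWX} showed that the minuscule part of an almost extremal graph has bounded fractional chromatic number. They asked whether the bound can be taken to be $2+o(1)$, as for cliques. In that exact form the answer is negative (Remark~\ref{rem:no}). It becomes positive once a bounded partition is allowed.

\begin{theorem}\label{thm:kneser}
Let $\chi(H)=r\ge3$ and $\delta_\chi(H)=\frac{2r-5}{2r-3}$. For every $\eps>0$ there are $\beta>0$ and $C$ such that the following holds. If $H\not\subseteq G$ and $\delta(G)\ge\big(\frac{2r-5}{2r-3}-\beta\big)|G|$, then $V(G)$ can be partitioned into at most $C$ sets, each inducing a graph of fractional chromatic number at most $2+\eps$.
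\end{theorem}

\paragraph{Structure of this paper.}
Section~\ref{sec:prelim} describes the extremal graphs and collects the tools. Theorems~\ref{thm:single}, \ref{thm:rational} and~\ref{thm:kneser} are proved in Sections~\ref{sec:single}, \ref{sec:rational} and~\ref{sec:kneser}, respectively.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $P_k$ for the path on $k$ vertices, $K_s[t]$ for the complete $s$-partite graph with parts of size $t$, and $\vee$ for the join. For a set $U$, its common neighborhood is $N(U)$. A vertex counts as a non-neighbor of itself. An \emph{embedding} is always an isomorphism onto an induced subgraph, and we identify vertices with their images. For a function $\varphi$ on the vertices, $\varphi(S):=\sum_{v\in S}\varphi(v)$. The notation $x\ll y$ means that $x$ is sufficiently small in terms of $y$ and the constants chosen before.

\subsection{Extremal graphs for induced chromatic thresholds}

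For $k\ge2$, the \emph{shift graph} $\mathrm{Sh}^k_m$ of Erd\H{o}s and Hajnal \cite{EH} has the increasing $k$-tuples from $[m]$ as vertices. Its edges are the arcs $(v_1,\dots,v_k)\to(v_2,\dots,v_{k+1})$. This orientation is acyclic and the graph is triangle-free. By Ramsey's theorem, $\chi(\mathrm{Sh}^k_m)\to\infty$ as $m\to\infty$. Two neighbors of $x$ lie on the \emph{same side} of $x$ if both are in-neighbors or both are out-neighbors.

\begin{fact}\label{fact:shift}
The following hold in every shift graph, and also after reversing all arcs.
\begin{itemize}
\item[\rm(a)] If $u\to x$, $v\to x$ and $u\to x'$, then $v\to x'$.
\item[\rm(b)] If $u\to x\to v$, then $x$ is the only common neighbor of $u$ and $v$.
\item[\rm(c)] On any set of $j$ vertices, the neighborhoods and the empty set have at most $(j+1)^2$ distinct traces.
\item[\rm(d)] Let $B$ be an induced subgraph and let $L_1,\dots,L_b\subseteq V(B)$ be nonempty. Suppose that for $i<b$, each vertex of $L_i$ is joined to $L_{i+1}$ by three edges that lie in no $4$-cycle of $B$. Then $B$ contains a directed path on $b$ vertices.
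\end{itemize}
\end{fact}

\begin{proof}
We have $u\to x$ exactly when the last $k-1$ entries of $u$ are the first $k-1$ entries of $x$. This gives (a). It also shows that out-neighborhoods are equal or disjoint, and likewise in-neighborhoods, which gives (c). In (b), write $u=(a_1,\dots,a_k)$ and $v=(a_3,\dots,a_{k+2})$. As the entries increase, a common neighbor $x'$ must satisfy $u\to x'\to v$, so $x'=(a_2,\dots,a_{k+1})$.

For (d), call an edge \emph{thin} if it lies in no $4$-cycle of $B$. Pick $x_1\in L_1$. By symmetry, it has two thin out-arcs to $L_2$. Suppose that $x_i$ has thin out-arcs to distinct $x_{i+1},x'\in L_{i+1}$. By (a), a second in-neighbor of $x_{i+1}$ in $B$ would close a $4$-cycle through $x_ix_{i+1}$. So if $i+1<b$, then $x_{i+1}$ has two thin out-arcs to $L_{i+2}$, and we continue.
\end{proof}

The next construction follows the plan of Hajnal's. The rule defining the neighborhoods of $\sY$ is related to the large independent sets in shift graphs found by Erd\H{o}s, Hajnal and Szemer\'edi \cite{EHS}.

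\begin{construction}[Models]\label{con:model}
Let $1\le a<b$ and $s\ge1$ be integers and let $p=a/b$. Choose $m$ and $w\ge b$, and put
\[
I=\{i\in\{b,\dots,w\}:\lfloor ip\rfloor>\lfloor(i-1)p\rfloor\}.
\]
Let $\sX$ be the shift graph $\mathrm{Sh}^{w+2}_m$, with vertices written $x=(v_0,\dots,v_{w+1})$. For $T\subseteq[m]$, let $f_T(x)$ be the least $i\in[w]$ with $v_i\in T$, or $\infty$ if there is none. Add disjoint independent sets $\sY,\sZ,\sW_1,\dots,\sW_{s-1}$ of any sizes, give each $y\in\sY$ a set $T_y\subseteq[m]$, and join
\begin{itemize}
\item $x\in\sX$ to $y\in\sY$ if $f_{T_y}(x)\in I$;
\item all of $\sZ$ to all of $\sY$;
\item each $\sW_i$ to all vertices outside $\sW_i$.
\end{itemize}
Any graph so obtained is an \emph{$(a,b,s)$-model}.
\end{construction}

\begin{lemma}\label{lem:model}
Fix $a,b,s$ and $p=a/b$.
\begin{itemize}
\item[\rm(a)] For all $\eps>0$ and $C$, some model $G$ has $\delta(G)\ge(\alpha(s,p)-\eps)|G|$ and $\chi(G)\ge C$.
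\item[\rm(b)] Each $y\in\sY$ has at most $a$ neighbors on any directed path in $\sX$ with $b$ vertices.
\item[\rm(c)] Models are $K_{s+3}$-free. They are $K_{s+2}$-free if $p\le1/2$.
\item[\rm(d)] Let $B$ be a connected triangle-free induced subgraph of a model, complete to a clique $Q$ of size $s$. Suppose that $B$ contains an induced $P_6$, or that $(a,b)=(2,3)$ and $B$ contains an induced $P_4$. Then $B\subseteq\sX\cap N(y)$ for some $y\in\sY$.
\end{itemize}
\end{lemma}

\begin{proof}
Any $b$ consecutive integers contain at most $a$ elements of $I$, and exactly $a$ if they lie in $[b,w]$.

(a) Let $T$ contain each element of $[m]$ independently with a rational probability $\eta$. For every $x\in\sX$,
\[
\Pr[f_T(x)\in I]=\sum_{i\in I}\eta(1-\eta)^{i-1}.
\]
This does not depend on $m$, and it tends to $p$ as $w\to\infty$ and then $\eta\to0$. Fix $\eta,w$ so that it exceeds $p-\eps/2$, and then $m$ so that $\chi(\sX)\ge C$. For a large and suitably divisible $k$, take $|\sY|=|\sW_i|=k$ and $|\sZ|=pk$, with the sets $T_y$ distributed exactly as $T$. The model has $(s+p)k+|\sX|$ vertices and minimum degree at least $(s-1+p-\eps/2)k$.

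(b) If $x\to x'$ and $2\le f_T(x)<\infty$, then $f_T(x')=f_T(x)-1$. At the first neighbor of $y$ on the path, $f_{T_y}$ is finite and at least $b$. From there on it takes consecutive values, of which at most $a$ lie in $I$.

(c) A clique has at most three vertices in $\sX\cup\sY\cup\sZ$, and three only if some $y\in\sY$ is adjacent to both ends of an arc. This would need two consecutive integers in $I$, which is impossible for $p\le1/2$.

(d) If $B$ met some $\sW_i$, then it would be complete bipartite and have no induced $P_4$. So $B\subseteq\sX\cup\sY\cup\sZ$. Some $q\in Q$ also lies in this set, and $q\notin\sZ$ as $\sY$ is independent.

Suppose that $q\in\sX$. Then $B$ is bipartite, with classes in $N(q)\cap\sX$ and in $\sY$. Since $f_T$ ignores $v_0$ and $v_{w+1}$, all out-neighbors of $q$ have the same neighbors in $\sY$, and so do all in-neighbors. Thus $B$ has no induced $P_6$. If $(a,b)=(2,3)$, then by (b) no vertex of $B\cap\sY$ is adjacent to both kinds. Then $B$ is complete bipartite and has no induced $P_4$. Hence $q\in\sY$. Now $B$ avoids $\sY$, and as it is connected it lies in $\sX$.
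\end{proof}

\subsection{Auxiliary results}

Let $G$ have $n$ vertices, let $\varphi:V(G)\to[0,1]$ and let $\eps>0$. A vertex $x$ is \emph{typical} for $S\subseteq V(G)$ if
\[
\big||N(x)\cap S|-\varphi(S)\big|\le\eps n .
\]
The following lemma lets us choose vertices one after another as if their neighborhoods were random. It is a form of the boosting argument of {\L}uczak and Thomass\'e \cite{LT}, with a proof in the style of Frieze and Kannan \cite{FK}.

\begin{lemma}\label{lem:typical}
Given $\eps,k,C$, let $\chi(G)$ be sufficiently large. Then there is $\varphi:V(G)\to[0,1]$ such that for every family of at most $k$ sets, the vertices typical for all of them induce a graph of chromatic number at least $C$.
\end{lemma}

\begin{proof}
Let $t>\eps^{-2}$ be an integer and let $\chi(G)\ge2C(4k)^t$. Suppose that no $\varphi$ works. For $0\le i\le t$ we find $X_i\subseteq V(G)$ and $\varphi_i:V(G)\to[0,1]$ with
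\[
\chi(G[X_i])\ge2C(4k)^{t-i},\qquad \|\mathbf 1_{N(x)}-\varphi_i\|_2^2\le(1-i\eps^2)n\quad\text{for all }x\in X_i .
\]
For $i=t$ this is absurd. Start with $X_0=V(G)$ and $\varphi_0=0$. Given $X_i$ and $\varphi_i$, take a family for which $\varphi_i$ fails. Discard the vertices typical for all its members, and classify the others by a set $S$ for which they are not typical and the sign $\sigma$ of the error. Some class $X_{i+1}$ has chromatic number at least $(\chi(G[X_i])-C)/(2k)\ge\chi(G[X_i])/(4k)$. For $x\in X_{i+1}$,
\[
\|\mathbf 1_{N(x)}-\varphi_i-\sigma\eps\mathbf 1_S\|_2^2\le\|\mathbf 1_{N(x)}-\varphi_i\|_2^2-2\eps^2n+\eps^2|S| .
\]
Let $\varphi_{i+1}$ be $\varphi_i+\sigma\eps\mathbf 1_S$ truncated to $[0,1]$. Truncation does not increase these distances.
\end{proof}

We use the regularity lemma only through the following standard consequence; see \cite{KS}.

\begin{lemma}\label{lem:reg}
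For all $q$ and $c>0$ there is $d>0$ such that for all $\eta>0$ and $N$ there is $\kappa>0$ with the following property. Let $G$ have $n$ vertices, with $n$ large. Suppose that at least $cn^q$ tuples in $U_1\times\dots\times U_q$ form a $K_q$. Then there are disjoint $S_i\subseteq U_i$ with $|S_i|\ge\kappa n$ for which the following holds. Let $k\le N$, and for $j\in[k]$ let $A_j\subseteq S_{i(j)}$ have size at least $\eta|S_{i(j)}|$. Then at least a $d^{k^2}$ fraction of the tuples $(v_j)\in\prod_jA_j$ consist of distinct vertices with $v_jv_{j'}\in E(G)$ whenever $i(j)\ne i(j')$.
\end{lemma}

Indeed, take a sufficiently regular partition refining the one generated by the $U_i$. Delete the edges that meet the exceptional set, lie inside a cluster, or lie in a pair that is irregular or has density below $2d$. One of the cliques survives. Let the $S_i$ be its clusters, and apply the slicing and counting lemmas.

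We also need three known results on induced forests.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{itemize}
\item[\rm(a)] Trees of radius at most two are $\chi$-bounding \cite{KP}.
\item[\rm(b)] A forest is $\chi$-bounding if all its components are (see \cite{SS}).
\item[\rm(c)] In a connected triangle-free graph of chromatic number at least $7$, every vertex is an end of an induced $P_6$ (the path argument of Gy\'arf\'as \cite{Gy87}).
\end{itemize}
\end{theorem}

\section{Thresholds for one induced subgraph}\label{sec:single}

In this section we prove Theorem~\ref{thm:single}.

\subsection{Proof of the lower bounds}

Let $E$ be a graph of girth greater than $|H|$ and arbitrarily large chromatic number \cite{Erdos}. The graph $G=E\vee K_j[|E|]$ has clique number $j+2$ and minimum degree at least $\frac j{j+1}|G|$. Any $|H|$ of its vertices induce the join of a forest and a complete multipartite graph with at most $j$ parts. If $H$ is not of this form for any $j$, we get $\dind(H)=1$. Otherwise $j=s-1$ gives $\dind(H)\ge\frac{s-1}s$, by the minimality of $s$.

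The other bounds follow from Lemma~\ref{lem:model}(a), as the following models have no induced $H$.
\begin{itemize}
\item If $\rho\ge1$, then $H\supseteq K_{s+2}$. We use $(1,2,s)$-models and Lemma~\ref{lem:model}(c).
\item If $\rho\ge2$, then $H$ has an induced $P_4\vee K_s$. In a $(2,3,s)$-model, this $P_4$ would lie in $\sX\cap N(y)$ for some $y\in\sY$, by Lemma~\ref{lem:model}(d). Its arcs would alternate by Lemma~\ref{lem:model}(b), so its ends would be adjacent by Fact~\ref{fact:shift}(a).
\item If $\rho\ge3$ and $F\supseteq T_\rho$, then $H$ has an induced $T_\rho\vee K_s$. In a $(\rho,\rho+1,s)$-model, $T_\rho$ would again lie in some $\sX\cap N(y)$. Fact~\ref{fact:shift}(d), applied to its levels, would give a directed path on $\rho+1$ vertices there, contrary to Lemma~\ref{lem:model}(b).
\end{itemize}

\begin{remark}\label{rem:GS}
Suppose that a component $T$ of $F$ is not $\chi$-bounding. Then $T$ is not a star, so its complement is connected. Replace $E$ above by a graph of bounded clique number and large chromatic number with no induced $T$. For every $j$ the join has no induced $T$, and so $\dind(H)=1$.
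\end{remark}

\subsection{Proof of the upper bound}

By Theorem~\ref{thm:known}(a), in both parts we may assume that all trees of radius $\rho$ are $\chi$-bounding. Put
\[
t=|H|,\qquad p=\frac{\rho}{\rho+1},\qquad u=\frac1{s+p},\qquad \alpha=\alpha(s,p)=1-u.
\]
Suppose that $G$ has $n$ vertices, no induced $H$, clique number at most $\omega$, minimum degree at least $(\alpha+\beta)n$, and sufficiently large chromatic number. Each vertex has at most $(u-\beta)n$ non-neighbors. By Ramsey's theorem there is $R$ such that any $R$ vertices of $G$ contain an independent set of size $t$. Hence
\begin{equation}\label{eq:no}
\text{no induced copy of $F$ in $G$ is complete to a copy of $K_s[R]$.}
\end{equation}
Choose constants
\[
\eps\ll\kappa\ll\zeta,1/D\ll d\ll\gamma\ll\beta,1/t,1/R,1/\omega .
\]
Here $d$ and $\kappa$ are small enough for Lemma~\ref{lem:reg} with $q\in\{s,s+1\}$, $c=\gamma^{s+1}$, $\eta=\zeta^\omega(\gamma/2)^R$ and $N=t+sR$.

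Let $F_D$ consist of $D$ disjoint copies of the complete $D$-ary tree of depth $\rho$. It is $\chi$-bounding by Theorem~\ref{thm:known}(b). So Lemma~\ref{lem:typical} gives $\varphi$ such that the vertices typical for any $2^R+s$ given sets contain an induced $F_D$. Set
\[
U=\{v:\varphi(v)\ge p+\gamma\},\qquad M=\{v:\gamma\le\varphi(v)<p+\gamma\}.
\]

\begin{claim}\label{cl:U}
$|U|\le(s-1)un+\gamma n$.
\end{claim}

\begin{proof}
Otherwise a greedy choice gives at least $(\gamma n)^s$ ordered copies of $K_s$ in $U$. Let $S_1,\dots,S_s\subseteq U$ be given by Lemma~\ref{lem:reg}, and take an induced $F_D$ whose vertices are typical for these sets. Each of its vertices misses at most a $\frac1{\rho+1}-\frac\gamma2$ fraction of each $S_i$. A \emph{branch} $P$ of $F_D$, that is, a path from a root to a leaf, has $\rho+1$ vertices. Therefore $|N(P)\cap S_i|\ge\gamma|S_i|/2$ for all $i$.

Let $c'=d^{(sR)^2}(\gamma/2)^{sR}$. For each branch $P$, at least a $c'$ fraction of the tuples in $\prod_iS_i^R$ span a $K_s[R]$ inside $N(P)$. By averaging, one copy of $K_s[R]$ is complete to at least a $c'$ fraction of the branches.

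The union of these branches contains $F_t$, with its trees in distinct components of $F_D$. To see this, add a common parent to the roots of $F_D$. Call a leaf \emph{good} if its branch was selected, and any other vertex \emph{good} if it has $t$ good children. By induction, at most a $jt/D$ fraction of the leaves below a vertex at height $j$ are good, unless that vertex is good. As $(\rho+1)t/D<c'$, the common parent is good, as required. Since $F$ embeds in $F_t$, this contradicts \eqref{eq:no}.
\end{proof}

\begin{claim}\label{cl:M}
Either $|M|<\gamma n$ or $|M\cup U|\le sun$.
\end{claim}

\begin{proof}
Otherwise a greedy choice gives at least $(\gamma n)^{s+1}$ ordered copies of $K_{s+1}$ in $M\cup U$ with first vertex in $M$. Let $S_0\subseteq M$ and $S_1,\dots,S_s\subseteq M\cup U$ be given by Lemma~\ref{lem:reg}. There is $S\subseteq S_0$ with $|S|\ge\zeta^\omega|S_0|$ and $\Delta(G[S])\le\zeta|S|$. Indeed, while the degree condition fails, pass to the neighborhood of a vertex of maximum degree. This can happen at most $\omega$ times.

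Choose $x_1,\dots,x_R$ in turn. We take $x_j$ typical for the $2^{j-1}$ cells into which $N(x_1),\dots,N(x_{j-1})$ cut $S$, and for the sets $S_i\cap N(\{x_1,\dots,x_{j-1}\})$ with $i\in[s]$. We have $\gamma\le\varphi\le1-\gamma$ on $S$, and $\varphi\ge\gamma$ on each $S_i$. By induction, each of the final $2^R$ cells has size at least $(\gamma/2)^R|S|$, and
\[
S_i':=S_i\cap N(\{x_1,\dots,x_R\})\quad\text{satisfies}\quad|S_i'|\ge(\gamma/2)^R|S_i| .
\]
In particular, the $x_j$ are distinct.

Identify one class of a bipartition of $F$ with an independent set among the $x_j$. For each vertex $v$ of the other class, choose a cell $A_v$ whose vertices have the same neighbors in the first class as $v$. Apply Lemma~\ref{lem:reg} to the sets $A_v$ and to $R$ copies of each $S_i'$. At least a $d^{N^2}$ fraction of the tuples are as in that lemma. In at most a $t^2\zeta(2/\gamma)^R+o(1)<d^{N^2}$ fraction of all tuples, two of the vertices chosen in $S$ are adjacent or one of them is some $x_j$. Any remaining tuple contradicts \eqref{eq:no}.
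\end{proof}

If $|M\cup U|\le sun$, then Claim~\ref{cl:U} gives
\[
p|M|+|U|=p|M\cup U|+(1-p)|U|\le(s-1+p)un+\gamma n=(\alpha+\gamma)n .
\]
If $|M|<\gamma n$, it gives $p|M|+|U|\le(\alpha+2\gamma)n$. By Claim~\ref{cl:M}, therefore,
\[
\varphi(V(G))\le p|M|+|U|+\gamma n\le(\alpha+3\gamma)n .
\]
A vertex typical for $V(G)$ then has degree less than $(\alpha+\beta)n$. This contradiction proves Theorem~\ref{thm:single}.\qed

\section{Thresholds for finite families}\label{sec:rational}

Theorem~\ref{thm:rational} will follow from the next statement.

\begin{theorem}\label{thm:precise}
For all integers $1\le a<b$ and $s\ge1$ there is $N\ge s+3$ such that the following holds. Let $\mathcal F$ consist of the graphs on at most $N$ vertices that embed in no $(a,b,s)$-model. Then $\dind(\mathcal F)=\alpha(s,a/b)$.
\end{theorem}

To deduce Theorem~\ref{thm:rational}, write $1/(1-\alpha)=s+p$ with $s\in\mathbb N$ and $0\le p<1$, so that $\alpha=\alpha(s,p)$. If $p>0$, use Theorem~\ref{thm:precise}. If $p=0$, take $\mathcal F=\{K_{s+2},K_{s+1}[2]\}$. Here the upper bound is Theorem~\ref{thm:single}(i), and the lower bound is given by the graphs $E\vee K_{s-1}[|E|]$ of Section~\ref{sec:single}. Finally, $\alpha\le\frac{2r-5}{2r-3}$ means that $s+p\le r-\frac32$. Then $\mathcal F$ contains a clique of order at most $r$ (use Lemma~\ref{lem:model}(c) if $p>0$), and adding $K_r$ changes nothing.

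The difficulty in Theorem~\ref{thm:precise} is that $N$ may not depend on the distance from the threshold. Moreover, small pieces of the host graph may embed in unrelated ways, and the host carries no orientation. We first show how to force a directed path, and then how to force vertices into $\sX$ and $\sY$.

\subsection{Forcing a directed path}

\begin{lemma}\label{lem:force}
Let $b\ge2$. Every graph $X$ with $\chi(X)>6b^2$ has a connected induced subgraph $B$ on at most $4^b$ vertices such that every embedding of $B$ in a shift graph contains a directed path on $b$ vertices.
\end{lemma}

\begin{proof}
Suppose that every connected induced subgraph on at most $4^b$ vertices has an embedding in a shift graph with no such path. All subgraphs embedded below are connected and within this size. Note that $X$ is triangle-free. Call an edge \emph{thick} if it lies in a $4$-cycle of $X$, and \emph{thin} otherwise.

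If the thin edges contained a subgraph of minimum degree $3$, we could choose sets $L_i$ as in Fact~\ref{fact:shift}(d) with $|L_i|\le3^{i-1}$, and obtain a directed path on $b$ vertices. So the thin edges form a $3$-colorable graph. It suffices to color the graph of thick edges with $2b^2$ colors.

For thick edges $xu$ and $xv$, write $u\equiv_xv$ if $u=v$ or if $u,v$ have a common neighbor other than $x$. As \emph{witnesses}, fix such a common neighbor when it exists, and fix a $4$-cycle through each thick edge.

\begin{claim}\label{cl:side}
In any embedding of a set containing $u,x,v$ and their witnesses, $u\equiv_xv$ if and only if $u$ and $v$ lie on the same side of $x$.
\end{claim}

\begin{proof}
The forward implication is Fact~\ref{fact:shift}(b). Conversely, let $u\ne v$, with $u\to x$ and $v\to x$ say. Let $uxzx'$ be the $4$-cycle fixed for $ux$. As $x$ and $x'$ have two common neighbors, they lie on the same side of $u$, so $u\to x'$. Fact~\ref{fact:shift}(a) gives $v\to x'$.
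\end{proof}

Applying the claim to three neighbors at a time shows that $\equiv_x$ is an equivalence relation with at most two classes. Allowing empty classes, we assume that there are exactly two, and write $\bar\sigma$ for the class other than $\sigma$.

A walk $x_1\dots x_j$ along thick edges is \emph{straight} if $x_{i-1}\not\equiv_{x_i}x_{i+1}$ for $1<i<j$. By Claim~\ref{cl:side}, a straight walk embedded with its witnesses is a directed path. So no straight walk has $b$ vertices. Let $h(x,\sigma)<b$ be the largest number of edges in a straight walk that starts at $x$ and first steps into $\sigma$, with $h(x,\sigma)=0$ if $\sigma$ is empty. Color $x$ with the multiset $\{h(x,\sigma),h(x,\bar\sigma)\}$. This uses at most $b^2$ colors.

Let $xx'$ be thick, where $x'$ lies in the class $\sigma$ at $x$, and $x$ lies in the class $\sigma'$ at $x'$. Prepending this edge to straight walks gives
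\[
h(x,\sigma)>h(x',\bar\sigma')\qquad\text{and}\qquad h(x',\sigma')>h(x,\bar\sigma).
\]
If $x$ and $x'$ have the same color, it follows that $h(x,\sigma)>h(x,\bar\sigma)$. So all thick neighbors of $x$ with the color of $x$ lie in one class.

Consequently, a monochromatic thick path $x_1x_2x_3x_4$, embedded with its witnesses, has alternating arcs. By Fact~\ref{fact:shift}(a), $x_1x_4$ is an edge, and it is thick. Thus a shortest monochromatic odd cycle of thick edges would be a triangle. Hence the thick edges inside each color class form a bipartite graph, and $\chi(X)\le3\cdot2b^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}}

The lower bound holds for every $N$ by Lemma~\ref{lem:model}(a) and (c). For the upper bound, put
\[
\ell=s+6,\qquad L=2\ell+4^\ell,\qquad N_0=4^b,\qquad N=(L+1+3N_0+N_0^b)L .
\]
Let $p=a/b$, $u=1/(s+p)$ and $\alpha=1-u$. Suppose that $G$ has $n$ vertices, no induced subgraph in $\mathcal F$, minimum degree at least $(\alpha+\beta)n$, and sufficiently large chromatic number. Thus any $N$ vertices of $G$ embed in a model, and each vertex has at most $un$ non-neighbors.

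Choose $\eps\ll\gamma\ll\beta,1/N$. Let $\varphi$ be given by Lemma~\ref{lem:typical} with $k=4^\ell$ and $C=6b^2+1$. Set
\begin{gather*}
M=\{v:\gamma\le\varphi(v)\le1-\gamma\},\qquad M^+=\{v\in M:\varphi(v)\ge p+\gamma\},\\
U=\{v:\varphi(v)>1-\gamma\}.
\end{gather*}
Let $X$ be the graph induced by the vertices typical for $V(G)$, $M^+$ and $U$. Then $\chi(X)>6b^2$.

\begin{claim}\label{cl:anchor}
For every $S\subseteq M$ with $|S|\ge\gamma^2n/2$ there is a set $D(S)$ of at most $L$ vertices such that every embedding of $G[D(S)]$ in a model sends some vertex of $S\cap D(S)$ to $\sY$.
\end{claim}

\begin{proof}
We choose edges $e_1,\dots,e_\ell$ in turn. A \emph{$j$-cell} is a subset of $S$ obtained by selecting one end of each of $e_1,\dots,e_j$ and prescribing adjacency or non-adjacency to it. There are $4^j$ such choices. Take $e_{j+1}$ with both ends typical for all $j$-cells. As $\gamma\le\varphi\le1-\gamma$ on $S$, induction shows that every $j$-cell has size at least $(\gamma/2)^j|S|$. Let $D(S)$ consist of the ends of the edges and one further vertex from each $\ell$-cell, its \emph{representative}.

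Consider an embedding. Two ends of different edges are distinguished by a representative. So each of the $s$ sets $\sZ,\sW_1,\dots,\sW_{s-1}$ meets at most one of the edges. Since $\sY$ is independent, at least six edges have an end in $\sX$. The representatives have $2^6=64$ distinct traces on six such ends. By Fact~\ref{fact:shift}(c), the vertices outside $\sY$ have at most $7^2+1=50$ traces on them. Hence some representative lies in $\sY$.
\end{proof}

\begin{claim}\label{cl:mixed}
$|M|\le un+\gamma n$.
\end{claim}

\begin{proof}
Otherwise every vertex has at least $\gamma n$ neighbors in $M$. Embed the union of $D(M)$ and the sets $D(N(v)\cap M)$ for $v\in D(M)$. By Claim~\ref{cl:anchor}, some $v\in D(M)$ lies in $\sY$, and so does a neighbor of $v$. But $\sY$ is independent.
\end{proof}

\begin{claim}\label{cl:plus}
$|M^+|<\gamma n$.
\end{claim}

\begin{proof}
Suppose not. Then each vertex of $X$ is adjacent to a fraction of $M^+$ between $p+\gamma/2$ and $1-\gamma/2$. Take $B\subseteq X$ from Lemma~\ref{lem:force}. For a set $P$ of $b$ vertices of $B$, let $S_P$ be the set of vertices in $M^+$ with more than $a$ neighbors in $P$. On average, a vertex of $M^+$ has at least $a+b\gamma/2$ neighbors in $P$. Hence $|S_P|\ge\gamma|M^+|/2$.

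Embed $B$ together with all the sets $D(S_P)$ and, for each $x\in B$, the sets $D(M^+\cap N(x))$ and $D(M^+\setminus N(x))$. These are at most $N$ vertices. Each $x\in B$ has a neighbor in $\sY$, so $x\notin\sY$. It also has a non-neighbor in $\sY$, so it lies in neither $\sZ$ nor any $\sW_i$. Thus $B\subseteq\sX$, and $B$ contains a directed path $P$ on $b$ vertices. Some vertex of $S_P$ lies in $\sY$, contrary to Lemma~\ref{lem:model}(b).
\end{proof}

\begin{claim}\label{cl:full}
$|U|\le(s-1)un+2N\gamma n$.
\end{claim}

\begin{proof}
Suppose not. Each vertex of $X$ has at most $2\gamma n$ non-neighbors in $U$. So any set of at most $N$ vertices of $X$ has more than $(s-1)un$ common neighbors, and among these we greedily find a $K_s$. As $K_{s+3}\in\mathcal F$, the graph $X$ is triangle-free.

In a component of $X$ of largest chromatic number, take $B$ from Lemma~\ref{lem:force}. By Theorem~\ref{thm:known}(c), we can add an induced $P_6$ that starts in $B$. This gives a connected induced subgraph $B'$ on at most $N_0+5$ vertices. Embed $B'$ together with a $K_s$ complete to it. By Lemma~\ref{lem:model}(d), $B'\subseteq\sX\cap N(y)$ for some $y\in\sY$. Then $y$ is complete to a directed path on $b$ vertices in $B$, contrary to Lemma~\ref{lem:model}(b).
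\end{proof}

Claims~\ref{cl:mixed}, \ref{cl:plus} and~\ref{cl:full} give
\[
\varphi(V(G))\le|U|+|M^+|+p|M|+\gamma n\le(s-1+p)un+(2N+3)\gamma n .
\]
As $(s-1+p)u=\alpha$, the vertices of $X$ have degree less than $(\alpha+\beta)n$ in $G$, a contradiction.\qed

\section{Fractional chromatic number of the minuscule part}\label{sec:kneser}

We use the following part of the stability theorem of Kim et al.

\begin{theorem}[{\cite[Theorem 3.1]{KLSWWX}}]\label{thm:stab}
Let $H$ be as in Theorem~\ref{thm:kneser} and let $\zeta>0$. There are $\beta\in(0,\zeta)$ and $C$ with the following property. Let $G$ be an $n$-vertex graph with $H\not\subseteq G$, $\delta(G)\ge(\frac{2r-5}{2r-3}-\beta)n$ and $\chi(G)\ge C$, and put $m=\frac n{2r-3}$. Then $G$ has disjoint vertex sets $B_1,\dots,B_{r-1}$ with $|B_{r-1}|=m\pm\zeta n$ such that, for each $i\le r-2$, we have $|B_i|=2m\pm\zeta n$ and every vertex of $B_i$ has at most $\zeta n$ non-neighbors outside $B_i$.
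\end{theorem}

Adjacent vertices may now have overlapping neighborhoods in every $B_i$. We absorb the overlap by taking a majority with a margin, as in Katona's intersecting families \cite{Katona}.

\begin{proof}[Proof of Theorem~\ref{thm:kneser}]
Let $h=|H|$ and assume that $\eps\le1/2$. By \cite{ABGKM}, $H\subseteq F\vee K_{r-2}[h]$ for a forest $F$ on at most $h$ vertices. Choose $\zeta\ll\gamma\ll1/q\ll\eps,1/h$ with $q\in\mathbb N$. We may assume that $\chi(G)$, and hence $n$, is large. Apply Theorem~\ref{thm:stab}. In all greedy choices below, vertices of $B_{r-1}$ are chosen last.

If $x$ has at least $\gamma n$ neighbors in each $B_i$, then $N(x)$ contains at least $(\gamma n/2)^{(r-1)h}$ labeled copies of $K_{r-1}[h]$. No such copy has $h$ common neighbors, so there are at most $h(2/\gamma)^{rh}$ such vertices $x$. We make each of them a part on its own.

Any other vertex $x$ has fewer than $\gamma n$ neighbors in some $B_i$. If $i=r-1$, then $x$ has at most $m+2\gamma n$ non-neighbors outside $B_i$, and we let $B_j$ be the other set containing most of them. If $i\le r-2$, then it has at most $2\gamma n$, and we let $j$ be the least index other than $i$. In both cases, $x$ is adjacent to at least a $\frac12-4r\gamma$ fraction of $B_j$, and to at least two thirds of each $B_l$ with $l\notin\{i,j\}$. Moreover, $j=r-1$ only if there is no such $l$. It suffices to partition the set $X$ of vertices with a given pair $(i,j)$.

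For an edge $e$ inside $X$, let $w(e)$ be the fraction of $h$-subsets of $B_j$ contained in $N(e)$. Choose a uniformly random $h$-subset of each $B_l$ with $l\ne i$. By a greedy count, these span a $K_{r-2}[h]$ inside $N(e)$ with probability at least $4^{-rh}w(e)$. The common neighborhood of a $K_{r-2}[h]$ contains no $F$, so it spans at most $h|X'|$ edges inside any $X'\subseteq X$. Taking expectations,
\[
\sum_{e\in E(G[X'])}w(e)\le4^{rh}h|X'|\qquad\text{for all }X'\subseteq X .
\]
We can therefore order $X$ so that each vertex sends total weight at most $2h4^{rh}$ to earlier vertices. Distribute the vertices in this order among a bounded number of parts, putting each into the part to which it sends least weight. With enough parts, each vertex sends weight at most $\eps/\big(10\binom qh\big)$ to earlier vertices of its own part.

Fix a part $X'$ and a uniformly random $q$-subset $Q$ of $B_j$. Let $J$ consist of those $x\in X'$ which have at least $q/2+h$ neighbors in $Q$, and which have no earlier neighbor $x'\in X'$ with $|N(x)\cap N(x')\cap Q|\ge h$. Two vertices satisfying the first condition have at least $h$ common neighbors in $Q$, so $J$ is independent. For each $x$, the first condition holds with probability at least $\frac12-\frac\eps{10}$, since $\gamma\ll1/q\ll\eps,1/h$. The second fails with probability at most $\frac\eps{10}$, by the union bound. Hence
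\[
\chi_f(G[X'])\le\Big(\frac12-\frac\eps5\Big)^{-1}\le2+\eps.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:no}
For $r=3$, the question in \cite{KLSWWX} asks for a partition $V(G)=A\cup B_1\cup B_2$ with $\chi_f(G[A])\le2+o(1)$, in which neither $B_i$ contains a forest obtained from $H$ by deleting a color class. This can fail for $H=K_{1,3,6}$, which has $\delta_\chi(H)=1/3$ by \cite{ABGKM}.

Take Hajnal's triangle-free graph \cite[Section 2.1]{KLSWWX}, whose dense part is $K_{2\ell,\ell}$. Split the larger class in half, so that there are three independent sets of size $\ell$. Add a $K_9$, split it into three triples, and join each triple completely to a different one of these sets. The minimum degree is still $(1/3-o(1))n$.

The neighborhood of an old vertex spans at most three edges. In the neighborhood of a new vertex, only eight vertices have degree at least three. So no neighborhood contains $K_{3,6}$, and the graph does not contain $H$. A set containing no $K_{1,3}$ has at most three new vertices. Hence $A$ contains a triangle, and $\chi_f(G[A])\ge3$.
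\end{remark}

\end{document}
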